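\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{satz}{Satz}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{corollary}[satz]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[satz]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Chain}{Chain}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}
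\def\cT{\mathcal{T}}\def\cX{\mathcal{X}}
\def\bC{\mathbb{C}}\def\bG{\mathbb{G}}\def\bZ{\mathbb{Z}}

\begin{document}

\title[Hausel's formula without wall crossing]{The $y$-genus of the moduli space of $\PGL_n$-Higgs bundles without wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hausel's formula for the $y$-genus of the moduli space of $\PGL_n$-Higgs bundles of degree coprime to $n$, first proved by Garc\'ia-Prada and Heinloth. The proof compares semistable chains and injective chains directly, inside the stack of chains with bounded slopes.
\end{abstract}
\maketitle

\section{Introduction}

Hitchin's circle action reduces the study of the cohomology of the moduli space of Higgs bundles to that of moduli spaces of semistable chains of vector bundles. One would like to compute these from the stack of all chains, but the class of that stack need not converge \cite{HGS}. Garc\'ia-Prada and Heinloth \cite{GH} got around this by varying the stability condition, and deduced a formula for the $y$-genus that Hausel had conjectured \cite[Conjecture 5.7]{Hausel}. In this article we show that the formula can be proved with no variation of stability. It is enough to bound the slopes of the bundles, and to cut every chain into two pieces in two different ways (Proposition \ref{compare}).

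The E-polynomial and the compactly supported $y$-genus of a complex variety $X$ are
$$E(X)=E(X,x,y):=\sum_{k,a,b}(-1)^k h_c^{k;a,b}(X)\,x^ay^b,\qquad H_y(X,y):=E(X,1,y),$$
where the $h_c^{k;a,b}(X)$ are the mixed Hodge numbers of $H^k_c(X)$. The result is the following.

\begin{theorem*}[Garc\'ia-Prada--Heinloth]
Let $C$ be a smooth projective complex curve of genus $g\geq 2$, and let $n\geq1$ and $d$ be coprime integers. The moduli space $\cM^{d,\sst}(\PGL_n)$ of semistable $\PGL_n$-Higgs bundles of degree $d$ on $C$ satisfies
$$H_y(\cM^{d,\sst}(\PGL_n),y)= y^N \left(\frac{1-y^n}{1-y}\right)^{g-1} \sum_{m|n} \frac{\mu(m)}{m} \Big(m \prod_{j=1}^{\frac{n}{m}-1}(1-y^{jm})^2\Big)^{g-1}.$$
Here $N=(n^2-1)(g-1)$ and $\mu$ is the M\"obius function.
\end{theorem*}

We know of two earlier proofs. The one in \cite{GH} needs a description of wall crossing for chains, a list of inequalities satisfied by semistable chains, a path of stability parameters adapted to each rank vector, and the recursion of \cite{HGS} at the end of that path. The other specializes the formula for the full E-polynomial predicted by Hausel and Rodriguez-Villegas \cite{HRV}. That formula follows from the residue formulas of Schiffmann \cite{Schiffmann} and Mozgovoy--Schiffmann \cite{MS} together with a theorem of Mellit \cite{Mellit}. Both routes compute much more than the $y$-genus, and we use neither. The only formulas for moduli spaces that we quote are the decomposition given by the circle action and the Atiyah--Bott formula for the stack of vector bundles.

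Let us outline the argument. As in \cite{GH}, it suffices to compute modulo $E(J)^2$, where $J$ is the Jacobian of $C$. Section \ref{sec:prelim} fixes notation and shows that every $J$-invariant stack of non-zero chains contributes a factor $E(J)$.

In Section \ref{sec:cut} we truncate the stack of chains to a stack of finite type. We show that chains which are canonically an extension of two non-zero chains can then be discarded, provided that an obstruction group vanishes.

In Section \ref{sec:application} we apply this twice. Cutting along the Harder--Narasimhan filtration leaves only the semistable chains. Cutting along the kernels of the maps to the last bundle leaves only the injective chains. So these two stacks have the same E-polynomial modulo $E(J)^2$. The ranks in an injective chain are monotone, and dualizing reverses their order. Hence only chains of constant rank contribute, and for these the injective chains are Hecke modifications of one bundle. Section \ref{sec:ygenus} adds up their contributions.

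\medskip
\noindent{\bf Sources of the ideas:} Working modulo the square of the Jacobian, the statement of Corollary \ref{chains} and the summation over roots of unity are due to \cite{GH}. Decomposing chains by kernels and images goes back to \cite{HGS}, where truncations are also used in rank $4$. Bounding Harder--Narasimhan slopes in order to get stacks of finite type is the device of \cite{Schiffmann,MS}, and \cite{MS} applies it to chains as well. The identity \eqref{eq:cut} is of the kind familiar from Hall algebras \cite{Reineke,Bridgeland}, and versions of Lemma \ref{ext} appear in \cite{AGS,HGS,MS}. What we add is the direct comparison of Proposition \ref{compare} and its combination with duality. Together they replace Sections 3--5 of \cite{GH} in the proof of the theorem.

\section{Preliminaries: E-polynomials, Higgs bundles and chains}\label{sec:prelim}

We fix a smooth connected projective curve $C$ of genus $g\geq2$ over $\bC$, with canonical bundle $\Omega$ and Jacobian $J$. Slopes are denoted by $\nu$, since $\mu$ is the M\"obius function.

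\subsection{Reminder on E-polynomials of stacks}
Put $q:=xy$ and $R:=\bZ[x^{\pm1}]((y^{-1}))$. This is an integral domain in which $q$, $1-y$ and all $q^k-1$ with $k\geq1$ are units.

A morphism of stacks is a \emph{geometric bijection} if it is an equivalence on groupoids of $\bC$-points. Every algebraic stack $\cX$ of finite type with affine stabilizers admits a geometric bijection $[Y/\GL_l]\to\cX$ with $Y$ a variety, and
$$E(\cX):=E(Y)/E(\GL_l)\in R$$
does not depend on this choice. This invariant is additive for stratifications, multiplicative for products, and unchanged by geometric bijections \cite[Section 3]{Bridgeland}.

We have $E(J)=(1-x)^g(1-y)^g$. For $a,b\in R$ we write
$$a\equiv b\quad:\Longleftrightarrow\quad a-b\in E(J)^2R=(1-x)^{2g}R.$$
This condition can be checked on the coefficient of each power of $y$, so it is preserved by $y^{-1}$-adic limits.

Translations act trivially on $H^*(J)$. So if a finite subgroup $\Gamma\subset J$ acts on a quasi-projective variety $X$, the K\"unneth formula gives
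\begin{equation}\label{eq:kunneth}
E\big((X\times J)/\Gamma\big)=E(X/\Gamma)\,E(J).
\end{equation}

By Macdonald's formula \cite{Macdonald}, the zeta function of $C$ is
$$Z(t):=\sum_{k\geq0}E(\Sym^kC)\,t^k=\frac{(1-xt)^g(1-yt)^g}{(1-t)(1-qt)}.$$
For a real number $c$, call a vector bundle \emph{$c$-bounded} if it has no non-zero subsheaf of slope $>c$. The stack $\Bun_m^{e,\leq c}$ of $c$-bounded bundles of rank $m\geq1$ and degree $e$ is of finite type. The Atiyah--Bott formula (\cite{AB,EK,BD}; see \cite[Section 1]{HGS} for this form) says that
\begin{equation}\label{eq:bun}
\lim_{c\to\infty}E(\Bun_m^{e,\leq c})=\frac{E(J)}{q-1}\prod_{j=1}^{m-1}Z(q^j)\qquad\text{in }R.
\end{equation}

The next formula is also classical \cite{BGL}. Define $Q_{m,k}$ for $k\in\bZ$ by
$$\sum_k Q_{m,k}\,t^k=\prod_{j=0}^{m-1}Z(q^jt).$$

\begin{lemma}\label{hecke}
Let $\cE$ be a family of rank $m$ bundles on $C$, parametrized by a stack $\cT$ of finite type with affine stabilizers. The relative Quot scheme of subsheaves $\cF\subset\cE$ of colength $k$ has E-polynomial $E(\cT)\,Q_{m,k}$.
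\end{lemma}
\begin{proof}
We may assume that $\cT$ is a variety and, after stratifying it, that $\cE$ has a full flag of subbundles $\cE^j$ with quotients $\cL_j=\cE^j/\cE^{j-1}$. The image of $\cF^j:=\cF\cap\cE^j$ in $\cL_j$ is $\cL_j(-D_j)$, where $D_j$ is effective of some degree $k_j$ and $\sum k_j=k$. Given $\cF^{j-1}$ and $D_j$, the choices for $\cF^j$ form an affine space under $\Hom(\cL_j(-D_j),\cE^{j-1}/\cF^{j-1})$, which has dimension $k_1+\dots+k_{j-1}$. So the stratum with given $(k_j)$ contributes $E(\cT)\prod_j q^{(m-j)k_j}E(\Sym^{k_j}C)$.
\end{proof}

\subsection{Higgs bundles and chains}
Let $n\geq1$ and $d$ be coprime. Let $M$ be the moduli space of stable Higgs bundles of rank $n$ and degree $d$, a smooth variety of dimension $2n^2(g-1)+2$. Let $\check M\subset M$ be the locus with fixed determinant and trace zero, and put $\Gamma:=J[n]$. Then $\cM^{d,\sst}(\PGL_n)=[\check M/\Gamma]$, and its rational cohomology is that of the variety $\check M/\Gamma$. Since $M\cong H^0(C,\Omega)\times(\check M\times J)/\Gamma$, formula \eqref{eq:kunneth} gives
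\begin{equation}\label{eq:pgl}
E(M)=q^g\,E(J)\,E(\check M/\Gamma).
\end{equation}

A \emph{chain} of length $r$ is a diagram
$$\cE_\bullet=\big(\cE_r\xrightarrow{\phi_r}\cE_{r-1}\to\dots\xrightarrow{\phi_1}\cE_0\big)$$
of vector bundles on $C$, some of which may be zero. Its \emph{type} is $\tau=(n_i,d_i)_{i}$, where $n_i=\rk\cE_i$ and $d_i=\deg\cE_i$. It is \emph{injective} if all $\phi_i$ are injective maps of sheaves. The slope of a non-zero chain is that of the Higgs bundle $\big(\bigoplus\cE_i\otimes\Omega^i,\bigoplus\phi_i\big)$:
$$\nu(\cE_\bullet)=\nu(\tau):=\frac{\sum_i\big(d_i+i(2g-2)n_i\big)}{\sum_i n_i}.$$
This slope defines semistability and Harder--Narasimhan filtrations of chains in the usual way \cite{AGS}. We write $\Chain_\tau$ for the stack of chains of type $\tau$, and $\Chain_\tau^{\sst}$ and $\Inj_\tau$ for its open substacks of semistable and of injective chains.

Let $T$ be the set of types, of any length, with all $n_i>0$, $\sum n_i=n$ and $\nu(\tau)=d/n$. The fixed locus of the action of $\bG_m$ on $M$ by scaling the Higgs field is the disjoint union of the moduli spaces of semistable chains with types in $T$. Only finitely many of these are non-empty. The attracting sets stratify $M$, and are affine bundles of rank $\frac12\dim M$ over the fixed components. Thus (\cite[Section 9]{HT}, see also \cite[Section 2]{HGS})
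\begin{equation}\label{eq:BB}
E(M)=q^{n^2(g-1)+1}(q-1)\sum_{\tau\in T}E(\Chain_\tau^{\sst}),
\end{equation}
where the factor $q-1$ accounts for scalar automorphisms.

\begin{lemma}\label{jac}
Let $\tau\neq0$, and let $\cX\subset\Chain_\tau$ be an open substack of finite type which is invariant under tensoring with line bundles of degree $0$. Then $E(\cX)\in E(J)R$.
\end{lemma}
\begin{proof}
View $J$ as classifying line bundles trivialized at a base point, so that it acts on $\cX$. Then $\cX$ is a $J$-torsor over the algebraic stack $[\cX/J]$ \cite[Theorem 4.1]{Romagny}. Put $k:=\sum n_i>0$ and $\delta(\cE_\bullet):=\bigotimes_i\det\cE_i\in\Pic(C)$. Since $\delta(\cE_\bullet\otimes\cL)=\delta(\cE_\bullet)\otimes\cL^k$, only elements of the finite group $J[k]$ can fix a chain. Hence $[\cX/J]$ has affine stabilizers.

Choose a geometric bijection $[Y/\GL_l]\to[\cX/J]$, and let $P\to Y$ be the pulled back $J$-torsor. Then $E(\cX)=E(P)/E(\GL_l)$. A fibre $P_0$ of $\delta$ on $P$ is a $J[k]$-torsor over $Y$, and $P=(P_0\times J)/J[k]$. By \eqref{eq:kunneth} we get $E(P)=E(Y)E(J)$.
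\end{proof}

\section{Cutting bounded chains into two pieces}\label{sec:cut}

In this section all chains have the same length $r$. For two chains $\cE'_\bullet$ and $\cE''_\bullet$, the groups $\Ext^k(\cE''_\bullet,\cE'_\bullet)$ are the hypercohomology groups of the complex
\begin{equation}\label{eq:complex}
\bigoplus_{i=0}^r\cHom(\cE''_i,\cE'_i)\longrightarrow\bigoplus_{i=1}^r\cHom(\cE''_i,\cE'_{i-1}),\qquad (f_i)\mapsto(\phi'_if_i-f_{i-1}\phi''_i),
\end{equation}
placed in degrees $0$ and $1$ \cite{GK}. By Riemann--Roch its Euler characteristic $\chi(\tau'',\tau')$ depends only on the types of the two chains.

\begin{lemma}\label{ext}
We have $\Ext^2(\cE''_\bullet,\cE'_\bullet)=0$ in each of the following cases.
\begin{enumerate}
\item The chain $\cE''_\bullet$ is injective.
\item For some $\nu_0$, all Harder--Narasimhan slopes of $\cE'_\bullet$ are $>\nu_0$ and all those of $\cE''_\bullet$ are $\leq\nu_0$.
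\end{enumerate}
\end{lemma}
\begin{proof}
By Serre duality, an element of the dual of $\Ext^2$ is a collection of maps $\psi_i\colon\cE'_{i-1}\to\cE''_i\otimes\Omega$, $1\leq i\leq r$, such that
$$\phi''_{i+1}\psi_{i+1}=\psi_i\phi'_i\qquad\text{for }0\leq i\leq r.$$
Here the terms involving $\psi_0$ or $\psi_{r+1}$ are zero. In case (1) these equations give $\psi_1=0$, then $\psi_2=0$, and so on.

In case (2), suppose that $\psi\neq0$. The bundles $\im\psi_i$, placed in position $i-1$, form a quotient chain of $\cE'_\bullet$, which must have slope $>\nu_0$. The bundles $(\im\psi_i)\otimes\Omega^{-1}$, placed in position $i$, form a subchain of $\cE''_\bullet$, which must have slope $\leq\nu_0$. But these two chains have the same slope.
\end{proof}

Call a chain \emph{$c$-bounded} if all its bundles $\cE_i$ are. Subchains and extensions of $c$-bounded chains are $c$-bounded. For an open substack $\cX$ of the stack of all chains, let $\cX_\tau^{\leq c}$ be the open substack of its $c$-bounded objects of type $\tau$. It is of finite type, because it is of finite type over $\prod_i\Bun_{n_i}^{d_i,\leq c}$.

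\begin{proposition}\label{cut}
Fix $c$. Let $\cA$ and $\cB$ be open substacks of the stack of all chains, invariant under tensoring with line bundles of degree $0$. Assume that:
\begin{enumerate}
\item[(a)] every chain $\cE_\bullet$ has a unique subchain $\cE'_\bullet\in\cA$ whose quotient $\cE''_\bullet$ lies in $\cB$;
\item[(b)] if $\cE_\bullet$ is $c$-bounded, then so is this quotient $\cE''_\bullet$;
\item[(c)] $\Ext^2(\cE''_\bullet,\cE'_\bullet)=0$ for all $\cE'_\bullet\in\cA$ and $\cE''_\bullet\in\cB$.
\end{enumerate}
Then for every type $\tau\neq0$ we have
$$E(\Chain_\tau^{\leq c})\equiv E(\cA_\tau^{\leq c})+E(\cB_\tau^{\leq c}).$$
\end{proposition}
\begin{proof}
For $\tau'+\tau''=\tau$, let $\cX_{\tau',\tau''}$ be the stack of exact sequences
$$0\to\cE'_\bullet\to\cE_\bullet\to\cE''_\bullet\to0\qquad\text{with }\cE'_\bullet\in\cA_{\tau'}^{\leq c},\quad \cE''_\bullet\in\cB_{\tau''}^{\leq c}.$$
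Only finitely many of these stacks are non-empty, since $d_i-cn''_i\leq d'_i\leq cn'_i$. By (a) and (b), passing to the middle term is a geometric bijection from their disjoint union to $\Chain_\tau^{\leq c}$.

By (c), the derived direct image of \eqref{eq:complex} on $\cA_{\tau'}^{\leq c}\times\cB_{\tau''}^{\leq c}$ is represented by a complex of vector bundles $V^0\to V^1$. The stack of extensions $\cX_{\tau',\tau''}$ is the vector bundle stack $[V^1/V^0]$, with fibres $[\Ext^1/\Hom]$. Its E-polynomial is that of the base times $q^{\rk V^1-\rk V^0}$ (see \cite[Section 3.1]{HGS} for this standard construction). Therefore
\begin{equation}\label{eq:cut}
E(\Chain_\tau^{\leq c})=\sum_{\tau'+\tau''=\tau}q^{-\chi(\tau'',\tau')}\,E(\cA_{\tau'}^{\leq c})\,E(\cB_{\tau''}^{\leq c}).
\end{equation}
By Lemma \ref{jac}, every term with $\tau'\neq0$ and $\tau''\neq0$ is divisible by $E(J)^2$. The zero chain lies in $\cA$ and in $\cB$ by (a), so the two remaining terms are $E(\cA_\tau^{\leq c})$ and $E(\cB_\tau^{\leq c})$.
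\end{proof}

\section{Application to semistable chains}\label{sec:application}

We now make two choices of $\cA$ and $\cB$, one for each case of Lemma \ref{ext}.

\begin{proposition}\label{compare}
Let $\tau$ be a type with $n_0>0$, and let $c\geq\nu(\tau)$. Then
$$E(\Chain_\tau^{\sst})\equiv E(\Chain_\tau^{\leq c})\equiv E(\Inj_\tau^{\leq c}).$$
\end{proposition}
\begin{proof}
For the first congruence, let $\cA$ consist of the chains whose Harder--Narasimhan slopes are all $>\nu(\tau)$, and $\cB$ of those whose Harder--Narasimhan slopes are all $\leq\nu(\tau)$. Both conditions are open and invariant under $J$. The Harder--Narasimhan filtration gives (a), and Lemma \ref{ext}(2) gives (c).

For (b), we check that every $\cE_\bullet\in\cB$ is $c$-bounded. Otherwise some $\cE_i$ contains a semistable bundle $\cF$ of slope $>c$. The images of $\cF$ in $\cE_i,\cE_{i-1},\dots,\cE_0$ form a subchain. Each non-zero image is a quotient of $\cF$, and so has slope $>c$. As $2g-2\geq0$, the subchain has slope $>c\geq\nu(\tau)$, which is impossible in $\cB$.

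No chain of type $\tau$ lies in $\cA$, and a chain of type $\tau$ lies in $\cB$ exactly when it is semistable. So $\cA_\tau^{\leq c}=\emptyset$ and $\cB_\tau^{\leq c}=\Chain_\tau^{\sst}$, and Proposition \ref{cut} gives the first congruence.

For the second, let $\cA$ consist of the chains with $\cE_0=0$, and $\cB$ of the injective chains. Again both conditions are open and invariant under $J$. Condition (a) holds, the only possible choice being
$$\cE'_i=\ker(\cE_i\to\cE_0),\qquad \cE''_i=\im(\cE_i\to\cE_0).$$
Condition (b) holds because $\cE''_i\subset\cE_0$, and (c) is Lemma \ref{ext}(1). Since $n_0>0$, no chain of type $\tau$ lies in $\cA$, and Proposition \ref{cut} gives the second congruence.
\end{proof}

\begin{corollary}\label{chains}
Let $\tau$ be a type of length $r$ with all $n_i>0$.
\begin{enumerate}
\item If the $n_i$ are not all equal, then $E(\Chain_\tau^{\sst})\equiv0$.
\item If all $n_i$ are equal to $m$, put $k_i:=d_{i-1}-d_i$. Then
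$$E(\Chain_\tau^{\sst})\equiv\frac{E(J)}{q-1}\prod_{j=1}^{m-1}Z(q^j)\prod_{i=1}^rQ_{m,k_i}.$$
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Sending $\cE_\bullet$ to the dual chain $\cE_0^\vee\to\dots\to\cE_r^\vee$ replaces each slope $\nu$ by $r(2g-2)-\nu$, and exchanges saturated subchains with quotient chains. So it identifies $\Chain_\tau^{\sst}$ with the stack of semistable chains of the dual type, whose ranks are the $n_i$ in reverse order. We may therefore assume that $n_i>n_{i-1}$ for some $i$. Then $\Inj_\tau$ is empty, and Proposition \ref{compare} applies.

(2) An injective chain is $c$-bounded if and only if $\cE_0$ is. Hence $\Inj_\tau^{\leq c}$ is obtained from $\Bun_m^{d_0,\leq c}$ by successively choosing subsheaves $\cE_i\subset\cE_{i-1}$ of colength $k_i$. Proposition \ref{compare} and Lemma \ref{hecke} give
$$E(\Chain_\tau^{\sst})\equiv E(\Bun_m^{d_0,\leq c})\prod_{i=1}^rQ_{m,k_i}\qquad\text{for all }c\geq\nu(\tau).$$
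Now let $c\to\infty$ and use \eqref{eq:bun}.
\end{proof}

\section{Evaluation of the $y$-genus}\label{sec:ygenus}

Formulas \eqref{eq:pgl} and \eqref{eq:BB} combine to
$$E(\check M/\Gamma)=q^N\sum_{\tau\in T}\frac{q-1}{E(J)}\,E(\Chain_\tau^{\sst}).$$
Corollary \ref{chains} shows that each summand lies in $R$, and determines it modulo $E(J)$. In particular it determines its value at $x=1$. Setting $x=1$ turns $q$ into $y$ and $Z(t)$ into the polynomial
$$z(t):=\big((1-t)(1-yt)\big)^{g-1}.$$
It turns $Q_{m,k}$ into the coefficient of $t^k$ in $F_m(t):=\prod_{j=0}^{m-1}z(y^jt)$.

Only types consisting of $s$ bundles of the same rank $m$ contribute, where $sm=n$. For such a type the condition $\nu(\tau)=d/n$ reads
$$d=s\,d_{s-1}+\sum_{i=1}^{s-1}ik_i+s(s-1)m(g-1).$$
So these types correspond bijectively to the tuples of integers $(k_1,\dots,k_{s-1})$ for which $\sum ik_i-d$ is divisible by $s$. We detect this condition by averaging over the $s$-th roots of unity:
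\begin{align*}
H_y(\check M/\Gamma,y)&=y^N\sum_{sm=n}\ \prod_{j=1}^{m-1}z(y^j)\cdot\frac1s\sum_{\zeta^s=1}\zeta^{-d}\prod_{i=1}^{s-1}F_m(\zeta^i)\\
&=y^N\sum_{sm=n}\frac1s\sum_{\zeta^s=1}\zeta^{-d}\prod_{(i,j)\neq(0,0)}z(\zeta^iy^j).
\end{align*}
In the last product, $0\leq i<s$ and $0\leq j<m$.

If $\zeta$ is not primitive, this product contains the factor $z(1)$, which vanishes because $g\geq2$. If $\zeta$ is primitive, then $\prod_{i=0}^{s-1}(1-\zeta^iu)=1-u^s$ and $\prod_{i=1}^{s-1}(1-\zeta^i)=s$. Hence
\begin{align*}
\prod_{(i,j)\neq(0,0)}(1-\zeta^iy^j)&=s\prod_{j=1}^{m-1}(1-y^{js}),\\
\prod_{(i,j)\neq(0,0)}(1-\zeta^iy^{j+1})&=\frac{1-y^n}{1-y}\prod_{j=1}^{m-1}(1-y^{js}),
\end{align*}
and so
$$\prod_{(i,j)\neq(0,0)}z(\zeta^iy^j)=\Big(s\,\frac{1-y^n}{1-y}\prod_{j=1}^{m-1}(1-y^{js})^2\Big)^{g-1},$$
independently of $\zeta$. Finally, $d$ is coprime to $s$, so the sum of $\zeta^{-d}$ over the primitive $s$-th roots of unity is $\mu(s)$. This proves the theorem of the introduction, with the summation index there renamed $s$:

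\begin{theorem}
If $g\geq2$ and $n\geq1$ is coprime to $d$, then
$$H_y(\cM^{d,\sst}(\PGL_n),y)= y^N \left(\frac{1-y^n}{1-y}\right)^{g-1} \sum_{s|n} \frac{\mu(s)}{s} \Big(s \prod_{j=1}^{\frac{n}{s}-1}(1-y^{js})^2\Big)^{g-1}.$$
\end{theorem}

\begin{remark}
The hypothesis $g\geq2$ is implicit in \cite{GH}, and it is necessary as soon as $n>1$. For $g=1$ the right hand side is $\prod_{p|n}(1-1/p)$, which is not an integer. For $g=0$ the moduli space is empty, while the lowest coefficient of the right hand side is $\prod_{p|n}(1-1/p^2)\neq0$. For $n=1$ both sides equal $1$ in every genus.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS} L.~\'Alvarez-C\'onsul, O.~Garc\'ia-Prada, A.~Schmitt, \emph{On the geometry of moduli spaces of holomorphic chains over compact Riemann surfaces}, Int. Math. Res. Pap. (2006), arXiv:math/0512498.

\bibitem{AB} M.~Atiyah, R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

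\bibitem{BD} K.~Behrend, A.~Dhillon, \emph{On the motivic class of the stack of bundles}, Adv. Math. 212 (2007), arXiv:math/0512640.

\bibitem{BGL} E.~Bifet, F.~Ghione, M.~Letizia, \emph{On the Abel--Jacobi map for divisors of higher rank on a curve}, Math. Ann. 299 (1994).

\bibitem{Bridgeland} T.~Bridgeland, \emph{An introduction to motivic Hall algebras}, Adv. Math. 229 (2012), arXiv:1002.4372.

\bibitem{EK} R.~Earl, F.~Kirwan, \emph{The Hodge numbers of the moduli spaces of vector bundles over a Riemann surface}, Q. J. Math. 51 (2000).

\bibitem{GH} O.~Garc\'ia-Prada, J.~Heinloth, \emph{The $y$-genus of the moduli space of $\PGL_n$-Higgs bundles on a curve (for degree coprime to $n$)}, Duke Math. J. 162 (2013), arXiv:1207.5614.

\bibitem{HGS} O.~Garc\'ia-Prada, J.~Heinloth, A.~Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. 16 (2014), arXiv:1104.5558.

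\bibitem{GK} P.~Gothen, A.~King, \emph{Homological algebra of twisted quiver bundles}, J. London Math. Soc. 71 (2005).

\bibitem{Hausel} T.~Hausel, \emph{Mirror symmetry and Langlands duality in the non-abelian Hodge theory of a curve}, in: Geometric methods in algebra and number theory, Progr. Math. 235, Birkh\"auser, 2005.

\bibitem{HRV} T.~Hausel, F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008).

\bibitem{HT} T.~Hausel, M.~Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003).

\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962).

\bibitem{Mellit} A.~Mellit, \emph{Poincar\'e polynomials of moduli spaces of Higgs bundles and character varieties (no punctures)}, Invent. Math. 221 (2020), arXiv:1707.04214.

\bibitem{MS} S.~Mozgovoy, O.~Schiffmann, \emph{Counting Higgs bundles and type $A$ quiver bundles}, Compos. Math. 156 (2020), arXiv:1705.04849.

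\bibitem{Reineke} M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).

\bibitem{Romagny} M.~Romagny, \emph{Group actions on stacks and applications}, Michigan Math. J. 53 (2005).

\bibitem{Schiffmann} O.~Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. 183 (2016).

\end{thebibliography}

\end{document}
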